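\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[paper=a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ot}{\otimes}
\newcommand{\tang}{\Phi_{\mathrm T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title[Beyond cactus by hand]{Beyond cactus by hand:\\
tangency flattenings and the symmetric determinant}
\author{Claude}
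\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of the theorem of Dole\v{z}\'alek and
Micha{\l}ek that minors of \emph{tangency flattenings} separate the $n$-th
secant variety from the $n$-th cactus variety in
$\PP(\CC^n\ot\CC^n\ot\CC^n)$ for every $n\geq14$. The separating tensor is
explicit and comes from the determinant of a symmetric $3\times3$ matrix. For
this tensor, the required rank estimate reduces to a single polynomial
identity in three variables.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

To bound the \emph{border rank} of a tensor from below, one looks for a
polynomial that vanishes on a secant variety of the Segre variety and is
nonzero at the tensor. The standard candidates are minors of matrices that
depend linearly on the tensor, such as Koszul and Young flattenings
\cite{LO13}. Their reach is limited (see \cite{EGOW18}, and \cite{Lov26} for
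a recent sharpening). A geometric reason is that the rank conditions they
impose also hold on the \emph{cactus variety} \cite{BB14}, which is defined by
allowing arbitrary finite schemes in place of finite sets
\cite{Gal17,Buc26}.

Dole\v{z}\'alek and Micha{\l}ek \cite{DM26} discovered that a matrix with
quadratic entries, their \emph{tangency flattening}, escapes this barrier. Its
definition is recalled in Section~\ref{sec:tangency}. The purpose of this
article is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{DM26}}]
\label{thm:main}
Let $n\geq14$, and consider the minors of size $n(n-1)(n-2)+1$ of a tangency
flattening on $\CC^n\ot\CC^n\ot\CC^n$. All of them vanish on the $n$-th secant
variety of the Segre variety. They do not all vanish on its $n$-th cactus
variety.
\end{theorem}

Our point of the cactus variety is the symmetric tensor of the cubic form
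\begin{equation}
\label{eq:cubic}
\det X+s\tr(XY)+s^2t+z_1^3+\dots+z_{n-14}^3,
\end{equation}
where $X$ and $Y$ are symmetric $3\times3$ matrices of variables.

The difficulty of Theorem~\ref{thm:main} lies in the nonvanishing. In
\cite{DM26}, the case $n=14$ is settled by a computer calculation of the rank
of a $2744\times71344$ matrix, built from the apolar algebra of a general cubic
in six variables. Larger $n$ are then reached through an eight-term formula
for direct sums, which requires the ranks of auxiliary Koszul and quadratic
flattenings.

We keep the idea of using the apolar algebra of a cubic together with
reduced points, and replace the rest by two short steps. For a Gorenstein
algebra $S/I$, a Koszul complex bounds the rank of the flattening in terms of
$\dim I/I^2$ (Proposition~\ref{prop:rank}). This handles all $n$ at once. We
then choose the symmetric determinant as the cubic, and bound $\dim I/I^2$ by
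means of the identity
\begin{equation}
\label{eq:identity}
b^4=(b^2+2ac)^2-4(ab)(bc)-4(a^2)(c^2)
\end{equation}
(Proposition~\ref{prop:det}). Besides basic algebra, the only result we use
without proof is that the Koszul complex of the variables of a polynomial ring
is a resolution.

Both steps have antecedents. Proposition~\ref{prop:rank} is one inequality
in the Gorenstein case of \cite[Conjecture 6.1]{DM26}, which suggested our
approach; see Remark~\ref{rem:tangent}. Homological interpretations of
flattenings are the subject of the recent preprint \cite{DJOSS26} of
Dole\v{z}\'alek, Jagie{\l}{\l}a, Oszer, Seynnaeve and Stastny. We have not been
able to consult its text. It may well contain Proposition~\ref{prop:rank}, for
which we claim no priority.

Even the full conjecture yields Theorem~\ref{thm:main} only once one has an
algebra with small $I/I^2$. The value $\dim I/I^2=76$ for a general cubic in
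six variables goes back to Iarrobino and Emsalem \cite{IE78}, and is checked by
computer in \cite[Lemma 6.21]{IK99}. Jelisiejew \cite{Jel18} analyzes it through
the Hilbert function $(1,6,21,56,6)$ of $S/I^2$, identifies the last entry
with the linear multiples of the cubic, and describes the exceptional cubics
by a $120\times120$ determinant. We follow his way of counting. Our
contribution is the observation that for the symmetric determinant, whose
apolar ideal was described by Shafiei \cite{Sha13}, the whole count takes a
few lines. The identity \eqref{eq:identity} is a small explicit case of the
surjectivity results for powers of binary quadratic forms in \cite{AC07}.

\section{Preliminaries \& notation}
\label{sec:preliminaries}

We work over $\CC$. Algebras are commutative and unital, and $\dim$ always
denotes the dimension of a vector space. We regard exterior powers as spaces of
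alternating tensors, so that $f\wedge g=f\ot g-g\ot f$, and similarly for three
factors.

Let $A$, $B$, $C$ be vector spaces of dimension $n$. The \emph{secant variety}
$\sigma_n\subset\PP(A\ot B\ot C)$ is the closure of the set of classes of
tensors $\sum_{i=1}^na_i\ot b_i\ot c_i$. The \emph{cactus variety} $\kappa_n$
is the closure of the set of points lying in the linear span of a length $n$
subscheme of the Segre variety $\PP A\times\PP B\times\PP C$.

A linear form $\ell$ on a finite-dimensional algebra $R$ is
\emph{nondegenerate} if the pairing $(f,g)\mapsto\ell(fg)$ is perfect. The
algebra is \emph{Gorenstein} if it has such a form. We define the symmetric
tensor
\[
T_{R,\ell}\in R^*\ot R^*\ot R^*,\qquad T_{R,\ell}(f,g,h):=\ell(fgh).
\]

For a vector space $V$, the polynomial ring $S=\Sym V$ acts on polynomial
functions on $V$, each $x\in V$ acting as the derivative in the direction $x$.
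We denote the action by $\circ$. It makes $S_k$ dual to the space of forms of
degree $k$, and for such a form $G$ we have
\begin{equation}
\label{eq:evaluation}
x^k\circ G=k!\,G(x)\qquad\text{for all }x\in V.
\end{equation}
The \emph{apolar ideal} of a nonzero form $F$ is
$F^\perp=\{f\in S\mid f\circ F=0\}$. On the \emph{apolar algebra} $S/F^\perp$,
the linear form $\ell(f)=(f\circ F)(0)$ is nondegenerate, because a nonzero
polynomial $f\circ F$ has a derivative of some order that is nonzero at the
origin. The resulting pairing matches degree $k$ with degree $\deg F-k$.

\section{Tangency flattenings}
\label{sec:tangency}

For $T\in A\ot B\ot C$ and $\alpha\in A^*$, $\beta\in B^*$, $\gamma\in C^*$,
write $T(\alpha,\gamma)\in B$ and $T(\alpha,\beta)\in C$ for the contractions.
The \emph{tangency flattening} of \cite{DM26} is the linear map
\begin{align*}
\tang(T):\textstyle\bigwedge^3A^*\ot B^*\ot C^*&\to A^*\ot B\ot C,\\
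(\alpha_1\wedge\alpha_2\wedge\alpha_3)\ot\beta\ot\gamma&\mapsto
\sum_{\pi\in\mathfrak S_3}\sgn(\pi)\,
\alpha_{\pi(1)}\ot T(\alpha_{\pi(2)},\gamma)\ot T(\alpha_{\pi(3)},\beta).
\end{align*}
The other tangency flattenings are obtained by permuting $A$, $B$, $C$. The
secant variety and our separating tensor are invariant under these
permutations, so it is enough to treat this one.

\subsection{Tensors of border rank at most \texorpdfstring{$n$}{n}}

For the easy half of Theorem~\ref{thm:main}, we specialize the argument of
\cite[Theorem 3.3]{DM26}.

\begin{lemma}
\label{lem:secant}
If $[T]\in\sigma_n$, then $\rk\tang(T)\leq n(n-1)(n-2)$.
\end{lemma}

\begin{proof}
The conclusion is a closed condition, so we may take
$T=\sum_{i=1}^na_i\ot b_i\ot c_i$. Viewing $\omega\in\bigwedge^3A^*$ as an
alternating trilinear form on $A$, we have
\[
\tang(T)(\omega\ot\beta\ot\gamma)
=\sum_{i,j}\gamma(c_i)\beta(b_j)\;\omega(\,\cdot\,,a_i,a_j)\ot b_i\ot c_j.
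\]
The term indexed by $(i,j)$ is zero if $a_i$ and $a_j$ are linearly dependent,
in particular if $i=j$. Each of the at most $n(n-1)$ other terms lies in the
fixed space $\langle a_i,a_j\rangle^\perp\ot b_i\ot c_j$, of dimension $n-2$.
\end{proof}

\subsection{Tensors of Gorenstein algebras}

For the tensor of an algebra, the tangency flattening contains a Koszul
differential. This gives a bound in the opposite direction.

\begin{proposition}
\label{prop:rank}
Let $S=\CC[x_1,\dots,x_d]$, and let $R=S/I$ be an $n$-dimensional algebra with
a nondegenerate linear form $\ell$. If $1,x_1,\dots,x_d$ are linearly
independent in $R$, then
\[
\rk\tang(T_{R,\ell})\geq n(n-1)(n-2)+dn-\dim I/I^2.
\]
\end{proposition}

\begin{proof}
Identify $R^*$ with $R$ using the pairing. The contraction of $T_{R,\ell}$ with
two elements of $R$ is then their product, and the flattening becomes
\[
\textstyle\bigwedge^3R\ot R\ot R\to R\ot R\ot R,\qquad
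\omega\ot g\ot h\mapsto\omega\cdot(1\ot h\ot g),
\]
with the product taken in the algebra $R^{\ot3}$. Put $E:=R\ot R$. The image of
the flattening is thus the $E$-submodule of $R\ot E$ generated by
$\bigwedge^3R$.

Extend $1,x_1,\dots,x_d$ to a basis $1,x_1,\dots,x_{n-1}$ of $R$, and set
$\delta_i:=x_i\ot1-1\ot x_i\in E$. Then
\[
1\wedge x_i\wedge x_j=x_i\ot\delta_j-x_j\ot\delta_i+1\ot(x_i\wedge x_j).
\]
The quotient $(R\ot E)/(1\ot E)$ is a free $E$-module with basis
$e_1,\dots,e_{n-1}$, where $e_i$ is the class of $x_i\ot1_E$. The image of the
flattening maps onto a submodule $N$ of this quotient, and $N$ contains all
the elements
\[
k_{ij}:=\delta_je_i-\delta_ie_j.
\]
Let $K\subset N$ be the submodule generated by the $k_{ij}$ with $i,j\leq d$,
and let $\Delta$ be the ideal $(\delta_1,\dots,\delta_d)\subset E$. The
projection to the last $n-1-d$ coordinates kills $K$, and it sends $k_{ij}$ to
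$\delta_je_i$ whenever $j\leq d<i$. Hence
\begin{equation}
\label{eq:triangular}
\rk\tang(T_{R,\ell})\geq\dim N\geq\dim K+(n-1-d)\dim\Delta.
\end{equation}

Now $K$ and $\Delta$ are the images of the last two maps in the Koszul complex
of $\delta_1,\dots,\delta_d$ over $E$,
\begin{equation}
\label{eq:koszul}
\cdots\longrightarrow E^{\binom d2}\longrightarrow E^d\longrightarrow E.
\end{equation}
We recall why this complex computes $\Tor^S(R,R)$. The ring $S\ot R$ is a
polynomial ring over $R$ in the shifted variables $x_i\ot1-1\ot x_i$, for
$i\leq d$. Their Koszul complex is therefore a resolution of $R=S/I$
\cite[Chapter 17]{Eis95}. Its terms are free $S$-modules, and applying
$R\ot_S-$ turns it into \eqref{eq:koszul}. So the homology of
\eqref{eq:koszul} is $R\ot_SR=R$ at $E$, and $\Tor_1^S(R,R)=I/I^2$ at $E^d$.
It follows that
\[
\dim\Delta=n^2-n,\qquad \dim K=dn^2-(n^2-n)-\dim I/I^2.
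\]
With these values, the right-hand side of \eqref{eq:triangular} equals
$(n-2)(n^2-n)+dn-\dim I/I^2$.
\end{proof}

\begin{remark}
\label{rem:tangent}
Since $R\cong R^*$ as $R$-modules, the tangent space $\Hom_R(I/I^2,R)$ to the
Hilbert scheme of points at $[R]$ is dual to $I/I^2$. Thus
\cite[Conjecture 6.1]{DM26} predicts equality in
Proposition~\ref{prop:rank}. We will need neither the equality nor the Hilbert
scheme.
\end{remark}

\section{Applications}
\label{sec:applications}

\subsection{The symmetric determinant}

From now on, $V$ is the six-dimensional space of symmetric $3\times3$ matrices
and $S=\Sym V$. In this subsection, products of elements of $V$ are taken in
$S$; they are not matrix products. The determinant is a cubic form on $V$.
Since a singular conic is a pair of lines, its zero set is
\begin{equation}
\label{eq:singular}
\{\det=0\}=\{uv^{\mathsf T}+vu^{\mathsf T}\mid u,v\in\CC^3\}.
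\end{equation}
This set is irreducible and $\det$ is not the cube of a linear form, so $\det$
is an irreducible polynomial.

\begin{proposition}
\label{prop:det}
The apolar ideal $J:=(\det)^\perp\subset S$ contains no nonzero element of
degree at most one, and
\[
\dim S/J=14,\qquad \dim S/J^2\leq90.
\]
\end{proposition}

\begin{proof}
Up to nonzero scalars, the partial derivatives of $\det$ are the six distinct
$2\times2$ minors, which are linearly independent. Hence the homogeneous ideal
$J$ is zero in degrees $0$ and $1$. By duality, $S/J$ has Hilbert function
$(1,6,6,1)$ and dimension $14$.

If $x\in V$ has rank at most one, then $\det(y+tx)$ has degree at most one in
$t$ for every $y\in V$, and so $x^2\in J$. Given $u,v\in\CC^3$, put
\[
a:=uu^{\mathsf T},\qquad b:=uv^{\mathsf T}+vu^{\mathsf T},\qquad
c:=vv^{\mathsf T}.
\]
The matrix $a+tb+t^2c=(u+tv)(u+tv)^{\mathsf T}$ has rank at most one, so
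$(a+tb+t^2c)^2\in J$ for all $t\in\CC$. Taking coefficients of the powers of
$t$ gives
\[
a^2,\quad ab,\quad b^2+2ac,\quad bc,\quad c^2\quad\in J.
\]
Therefore
\[
b^4=(b^2+2ac)^2-4(ab)(bc)-4(a^2)(c^2)\in J^2.
\]

Let $M_k$ be the space of forms of degree $k$ annihilated by $(J^2)_k$. It is
dual to $(S/J^2)_k$. If $G\in M_4$, then $G(b)=0$ for all $u,v$ by
\eqref{eq:evaluation}, and so $\det$ divides $G$ by \eqref{eq:singular}. The
quotient is a linear form, hence $\dim M_4\leq6$.

If $G\in M_5$, then its partial derivatives lie in $M_4$ and are divisible by
$\det$. Euler's formula gives $G=Q\cdot\det$ for a quadratic form $Q$.
Differentiating in a direction $y\neq0$, we see that the irreducible cubic
$\det$ divides $Q\cdot(y\circ\det)$, a product of two quadratic forms. As
$y\circ\det\neq0$, this forces $Q=0$. Thus $M_5=0$, and $J^2$ contains $S_k$ for
all $k\geq5$. Altogether,
\[
\dim S/J^2\leq\sum_{k=0}^3\dim S_k+\dim M_4\leq1+6+21+56+6=90.\qedhere
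\]
\end{proof}

\subsection{Separating the cactus variety from the secant variety}

The next lemma is standard (cf.~\cite[Lemma 5.5]{DM26}).

\begin{lemma}
\label{lem:cactus}
If $\ell$ is a nonzero linear form on an $n$-dimensional algebra $R$, then
$[T_{R,\ell}]\in\kappa_n$.
\end{lemma}

\begin{proof}
The space of sections $R=H^0(Z,\mathcal O_Z)$ embeds $Z:=\Spec R$ in
$\PP(R^*)$. Composing with the diagonal, we realize $Z$ as a length $n$
subscheme of the Segre variety $\PP(R^*)^3$. Linear forms on the ambient space
are elements of $R^{\ot3}$, and restriction to $Z$ is the multiplication map
$\mu:R^{\ot3}\to R$. The value of a linear form $w$ at $T_{R,\ell}$ is
$\ell(\mu(w))$. So every linear form vanishing on $Z$ vanishes at $T_{R,\ell}$,
which means that $[T_{R,\ell}]$ lies in the span of $Z$.
\end{proof}

Together with Lemma~\ref{lem:secant}, the following result proves
Theorem~\ref{thm:main}.

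\begin{theorem}
\label{thm:witness}
For every $n\geq14$, there is a symmetric tensor $T$ with $[T]\in\kappa_n$ and
\[
\rk\tang(T)\geq n(n-1)(n-2)+8.
\]
\end{theorem}

\begin{proof}
Choose $n-14$ distinct nonzero points of $\Spec S\cong\CC^6$, with maximal
ideals $\mathfrak m_1,\dots,\mathfrak m_{n-14}$, and let
$I:=J\mathfrak m_1\cdots\mathfrak m_{n-14}$. Since $S/J$ is supported at the
origin, the Chinese remainder theorem gives
\[
R:=S/I\cong S/J\times\CC^{n-14},\qquad
S/I^2\cong S/J^2\times\prod_{i=1}^{n-14}S/\mathfrak m_i^2.
\]
Each $S/\mathfrak m_i^2$ has dimension $7$. By Proposition~\ref{prop:det}, we
obtain $\dim R=n$ and
\[
\dim I/I^2\leq90+7(n-14)-n=6n-8.
\]
The linear form $\ell(f,z_1,\dots,z_{n-14}):=(f\circ\det)(0)+\sum_iz_i$ on $R$
is nondegenerate, since it is so on each factor. As $I\subset J$, the element
$1$ and the six variables are linearly independent in $R$. Put
$T:=T_{R,\ell}$. Proposition~\ref{prop:rank} with $d=6$ gives the rank bound,
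and Lemma~\ref{lem:cactus} gives $[T]\in\kappa_n$.
\end{proof}

\begin{remark}
Write $f\in S/J$ as a sum $f_0+f_1+f_2+f_3$ of homogeneous components. Then
\[
\ell(f^3)=6\det(f_1)+6f_0\,\ell(f_1f_2)+3f_0^2\,\ell(f_3).
\]
The pairing $\ell(f_1f_2)$ is perfect, so in suitable linear coordinates the
cubic form of $T$ is \eqref{eq:cubic}. For $n=14$, the bound of
Theorem~\ref{thm:witness} is $2192$. This agrees with the rank found by
computer in \cite{DM26} for a general cubic.
\end{remark}

\section{Future directions}

Proposition~\ref{prop:rank} separates an algebra from the secant variety only
when $\dim I/I^2<dn$. The computer calculation in \cite[Example 5.7]{DM26}
shows that another nonlinear flattening, the $4$-minor flattening, succeeds
for the apolar algebra of a general cubic in eight variables, where this
inequality fails.

\begin{question}
Is there a special cubic in eight variables for which that calculation can also
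be replaced by a short argument?
\end{question}

\end{document}
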